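\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{lemma}{LEMMA}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\ $\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf LOCALLY FINITE PRODUCTS OF TWO\\[1mm]
SOLUBLE GROUPS OF FINITE EXPONENT}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We embed every countable locally finite group in a simple locally finite
group which is the product of two soluble subgroups of exponent dividing~8.
Thus finite exponent is not inherited by locally finite products.
\end{abstract}

\section{Introduction: The exponent problem for products of two groups}

A group $G$ is the {\it product} of its subgroups $A$ and $B$ if
$G=AB=\{ab\mid a\in A,\ b\in B\}$, and the product is {\it exact} if
$A\cap B=1$. A basic problem is to decide which finiteness conditions pass
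from $A$ and $B$ to $G$; the standard reference is \cite{AFG}. We are
concerned with the condition of having finite exponent.

If $A$ and $B$ are abelian, then $G$ is metabelian by It\^o's theorem
\cite{I}, and its exponent is bounded in terms of those of $A$ and $B$.
For bounds on the exponent of a product see Howlett \cite{H} and Mann
\cite{M}. Periodicity alone behaves badly: Sysak showed that a product of
two $p$-groups need not be a $p$-group, and Suchkov that a product of two
locally finite groups need not be periodic; see \cite[Chapter~3]{AFG}.
These results leave the following question.
\begin{quote}\it
Must a locally finite group which is the product of two subgroups of finite
exponent have finite exponent?
\end{quote}
We have found no answer in the literature, nor any example of a product of
two soluble groups of finite exponent which has infinite exponent. We shall
see that the answer is negative even when the factors are soluble 2-groups,
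and that such a product can contain every finite group. Recall that a
{\it finite} product of two 2-groups is a 2-group.

For a group $H$, put $H^{[0]}=H$ and let $H^{[k+1]}$ be the subgroup
generated by the squares of the elements of $H^{[k]}$. The quotients
$H^{[k]}/H^{[k+1]}$ are elementary abelian. The groups with $H^{[n]}=1$ form
a variety. They are soluble of derived length at most $n$ and of exponent
dividing $2^n$, and hence they are locally finite.

We call a triple $(H_1,H_2,H_3)$ of subgroups of $G$ {\it admissible in $G$}
if
$$(x\,hyh^{-1})^4\neq 1$$
for all $h\in G$ and all involutions $x\in H_i$, $y\in H_j$ with $i\neq j$.
In particular such $x$ and $y$ are not conjugate. The first two members of
the triple will grow into the factors, and the third into the group to be
embedded. The fourth power is there for the sake of (ii) below.

\begin{proposition}
Let $(A,B,K)$ be admissible in $G$, where $A$ and $B$ are $2$-groups, and
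let $h_1,h_2\in G$.
\begin{description}
\item[(i)] The subgroups $h_1Ah_1^{-1}$ and $h_2Bh_2^{-1}$ intersect
trivially.
\item[(ii)] If $x,x'$ are commuting involutions of $h_1Ah_1^{-1}$ and $y,y'$
are commuting involutions of $h_2Bh_2^{-1}$, then $xyx'y'\neq1$. Here $x=x'$
and $y=y'$ are allowed.
\end{description}
\end{proposition}

\pf A non-trivial intersection would contain an involution, so (i) is clear.
Suppose that $xyx'y'=1$, and put $w=xx'$. Then $w^2=1$, the element $w$
commutes with $x$, and $y'=xyx'$. The relation $y'^2=1$ reads $ywy=w$, so $w$
also commutes with $y$. Since $yy'=(yx)^2w$, we obtain
$(yx)^4=(yy')^2=1$, which contradicts admissibility.\eop

The locally finite products are constructed in \S 2. In \S 3 we drop local
finiteness and embed an arbitrary group in a product of two metabelian groups
of exponent dividing~4.

\section{Construction of locally finite products}

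\begin{theorem}
Every countable locally finite group embeds in a countable simple locally
finite group $G$ which is an exact product $G=AB$ with $A^{[3]}=B^{[3]}=1$.
In particular, a locally finite product of two soluble subgroups of derived
length at most $3$ and exponent dividing $8$ can contain every finite group.
\end{theorem}

The group $G$ will be the union of a chain of finite groups. To factorize an
element $g$ of one of them, we adjoin a new generator $a$ to $A$ and a new
generator $b$ to $B$, impose the relation $g=ab$, and pass to a finite
quotient. Alternating free constructions with finite quotients is a classical
way of building locally finite groups. The relation $g=ab$ will be controlled
by non-positive curvature, following the method of Gersten, Stallings and
Haefliger \cite[II.12 and III.$\mathcal C$]{BH}. The finite quotients will be
supplied by theorems of Agol \cite{A} and of Boggi and Zalesskii \cite{BZ}.

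Let $n\in\{2,3\}$ and let $A$ be a group with $A^{[n]}=1$. Put
$$F=A*\langle t\rangle,\qquad A^+=F/F^{[n]},$$
where $t$ has infinite order, and let $a\in A^+$ be the image of $t$. The
retraction $F\to A$ which kills $t$ factors through $A^+$. So $A$ is a
subgroup and a retract of $A^+$, and $A\cap (A^+)^{[k]}=A^{[k]}$ for all $k$.
If $A$ is finite, then so is $A^+$.

Let $\Lambda(A)$ be the graph with vertex set $A^+/A$ and edge set $A^+$, in
which the edge $h$ joins $hA$ to $haA$. The group $A^+$ acts on it by left
multiplication. By a {\it circuit} we mean a non-trivial closed path without
repeated vertices or edges. The following lemma is proved in the Appendix.

\begin{lemma}
The graph $\Lambda(A)$ has no circuit of length less than $4$. If $n=3$, and
two edges with common vertex $hA$ are consecutive in a circuit of length $4$,
then an element of $hA^{[2]}h^{-1}$ carries one to the other.
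\end{lemma}

Now let $(A,B,K)$ be admissible in a group $G$, not necessarily finite, with
$A^{[n]}=B^{[n]}=1$. Let $g\in G\setminus AB$. Form $A^+=\langle A,a\rangle$
and $B^+=\langle B,b\rangle$ as above, and put
\begin{equation}\label{gamma}
\Gamma=(A^+*_A G*_B B^+)\big/\langle\!\langle g^{-1}ab\rangle\!\rangle .
\end{equation}

\begin{proposition}
The groups $G$, $A^+$ and $B^+$ embed in $\Gamma$. Moreover $\Gamma$ acts on a
{\rm CAT(0)} square complex $X$ with the following properties.
\begin{description}
\item[(i)] The vertex set is $\Gamma/G\sqcup\Gamma/A^+\sqcup\Gamma/B^+$ and
the edge set is $\Gamma/A\sqcup\Gamma/B$. The edge $\gamma A$ joins
$\gamma G$ to $\gamma A^+$, and the edge $\gamma B$ joins $\gamma G$ to
$\gamma B^+$.
\item[(ii)] The action on the set of squares is free and transitive. The
vertices of a square have types $G,A^+,G,B^+$ in cyclic order.
\item[(iii)] The links of the vertices $A^+$ and $B^+$ are equivariantly
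isomorphic to $\Lambda(A)$ and $\Lambda(B)$.
\end{description}
\end{proposition}

\pf We use the developability theorem \cite[III.$\mathcal C$.4.17]{BH}: if a
complex of groups over a finite connected piecewise Euclidean complex has
non-positively curved local developments, then its local groups embed in its
fundamental group, and its simply connected development is CAT(0).

Take a unit square with corners $c_0,c_A,c_1,c_B$ in cyclic order, and with
sides $\alpha_i=[c_i,c_A]$ and $\beta_i=[c_i,c_B]$ for $i=0,1$. Glue
$\alpha_0$ to $\alpha_1$ and $\beta_0$ to $\beta_1$ by the isometries fixing
$c_A$ and $c_B$. The result is a sphere with one face $f$, two edges
$e_A,e_B$ and three vertices $v,v_A,v_B$, where $v$ is the image of both
$c_0$ and $c_1$.

The associated small category without loops has these six cells as objects.
There is an arrow from each edge to each of its two ends, and there is an
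arrow out of $f$ for each side and each corner of the square. A composable
pair of arrows amounts to a side $s$ together with a corner $c$ of $s$, and
its composite is $c$.

Attach the groups $1,A,B,G,A^+,B^+$ to $f,e_A,e_B,v,v_A,v_B$, with the
inclusions as homomorphisms. Take as twisting elements
$$\tau(\beta_0,c_0)=g^{-1},\qquad \tau(\alpha_1,c_A)=a^{-1},\qquad
\tau(\beta_0,c_B)=b^{-1},$$
and $\tau(s,c)=1$ for the five other pairs. The axioms of a complex of groups
hold because the group of $f$ is trivial and no three arrows are composable.

The local development at $f$ is a square, and at an edge it is a union of
half-squares along a common side. So only the links at the three vertices
need to be checked. The vertices of such a link are the cosets, in the vertex
group, of the groups of the adjacent edges. Each corner $c$ at the vertex,
with sides $s$ and $s'$, and each element $h$ of the vertex group give an
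edge of length $\pi/2$. It joins the coset of $h\tau(s,c)^{-1}$ belonging to
$s$ to the coset of $h\tau(s',c)^{-1}$ belonging to $s'$.

At $v_A$ and $v_B$ we thus obtain $\Lambda(A)$ and $\Lambda(B)$, which have no
circuits with fewer than four edges by Lemma~1. At $v$ we obtain the
bipartite graph on $G/A\sqcup G/B$ with edges
$$(hA,hgB)\quad\mbox{and}\quad(hA,hB),\qquad h\in G.$$
Two edges of the first kind cannot have the same ends, because
$A\cap gBg^{-1}=1$ by Proposition~1(i). The same holds for two edges of the
second kind because $A\cap B=1$, and for two edges of different kinds because
$g\notin AB$. Hence every circuit in these links has length at least $2\pi$,
and the developability theorem applies. Let $X$ be the simply connected
development.

It remains to identify the fundamental group. We use the presentation
\cite[III.$\mathcal C$.3.7]{BH}, with the maximal tree consisting of
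$\alpha_0$ and the four arrows from edges to vertices. The fundamental group
is then generated by $A^+*_AG*_BB^+$ and the eight symbols of the sides and
corners, subject to $\alpha_0=1$ and to the eight relations $s=\tau(s,c)\,c$.
These relations amount to
$$\alpha_0=c_0=c_A=1,\qquad \alpha_1=c_1=\beta_1=c_B=a^{-1},\qquad
\beta_0=g^{-1}=b^{-1}a^{-1}.$$
So the fundamental group is $\Gamma$. Statements (i)--(iii) are the
description of the development by cosets, together with the links computed
above.\eop

We next show that admissibility is preserved. Since we shall also need this
for actions on trees, we work in the following setting. A group $\Gamma$ acts
on a tree or a CAT(0) square complex $X$, and it acts freely on the set of
squares. A vertex $v$ has stabilizer $G$. The vertices in $\Gamma v$ are
called {\it black} and the others {\it white}, and every edge joins a black
vertex to a white one. Finally, $(H_1,H_2,H_3)$ is admissible in $G$.

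Let $x\in\Gamma$ be an involution fixing a black vertex $\gamma v$. Its
{\it label at $\gamma v$} is $i$ if $\gamma^{-1}x\gamma$ is conjugate in $G$
to an element of $H_i$, and is $0$ if there is no such $i$. By admissibility
this is well defined.

\begin{proposition}
Suppose that the white vertices carry $\Gamma$-invariant labels in
$\{0,1,2,3\}$, such that whenever an involution fixes an edge, its label at
the black end equals the label of the white end. For $i=1,2,3$, let $H_i^+$
be either $H_i$ or a subgroup of $\Gamma$ fixing a white vertex of label $i$.
Then $(H_1^+,H_2^+,H_3^+)$ is admissible in $\Gamma$.
\end{proposition}

\pf If an involution fixes a white vertex, define its label there to be the
label of that vertex. An involution which fixes two vertices fixes the
geodesic between them pointwise. This geodesic cannot meet the interior of a
square, so it is a path of fixed edges, and the label is constant along it by
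hypothesis. Hence an involution has the same label at all the vertices it
fixes. This label is invariant under conjugation, and it equals $i$ for the
involutions of $H_i^+$.

Let $x,y\in\Gamma$ be involutions with different non-zero labels, and suppose
that $(xy)^4=1$. The finite group $\langle x,y\rangle$ fixes a point of the
complete CAT(0) space $X$ \cite[II.2.8]{BH}. This point lies in the
1-skeleton and no edge is inverted, so $\langle x,y\rangle$ fixes a vertex.
The vertex is not white, because the labels of $x$ and $y$ differ. It is not
black, because $(H_1,H_2,H_3)$ is admissible in $G$. This is a
contradiction.\eop

For the complex of Proposition~2, give the label 1 to the vertices of type
$A^+$ and the label 2 to those of type $B^+$. The stabilizers of the edges
$\gamma A$ and $\gamma B$ are $\gamma A\gamma^{-1}$ and $\gamma B\gamma^{-1}$,
so the hypothesis of Proposition~3 holds. {\it Thus $(A^+,B^+,K)$ is
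admissible in the group} (\ref{gamma}).

\begin{proposition}
If $n=3$ and $G$ is finite, then the group {\rm(\ref{gamma})} is hyperbolic,
and its action on $X$ is proper and cocompact.
\end{proposition}

\pf The groups $G$, $A^+$ and $B^+$ are finite, so $X$ is locally finite and
the action is proper and cocompact. By the flat plane theorem
\cite[III.H.1.5]{BH}, a proper cocompact CAT(0) space is hyperbolic unless it
contains an isometric copy $P$ of the Euclidean plane. Suppose that $X$
contains such a $P$.

If $P$ meets an open square, the intersection is closed in that square, and it
is open by invariance of domain. So $P$ contains the square. The 1-skeleton is
nowhere dense in $P$, so $P$ is a union of closed squares. These tile $P$ in
the standard way. At each vertex of $P$, the four squares of $P$ form a
circuit of length 4 in the link.

For an edge $e=\gamma A$ put $N(e)=\gamma A^{[2]}\gamma^{-1}$, and for
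$e=\gamma B$ put $N(e)=\gamma B^{[2]}\gamma^{-1}$. This is an elementary
abelian 2-group which fixes $e$ pointwise, and
$N(\delta e)=\delta N(e)\delta^{-1}$ for $\delta\in\Gamma$. Suppose that two
distinct squares of $P$ share an edge $e$. They are consecutive in a circuit
of length 4 in the link of the white end of $e$. By Lemma~1, an involution of
$N(e)$ carries one square to the other.

After translating $P$, we may assume that it contains the vertex $v$ with
stabilizer $G$. Let $\sigma_1,\dots,\sigma_4$ be the squares of $P$ around
$v$, in cyclic order. Let $e=h_1A$ and $e'=h_2B$, with $h_1,h_2\in G$, be the
sides of $\sigma_1$ at $v$, and choose the order so that $e$ is also a side of
$\sigma_2$. Then $\sigma_2=x\sigma_1$ for an involution $x\in N(e)$. The other
side of $\sigma_2$ at $v$ is $xe'$, so
$\sigma_3=(xyx^{-1})\sigma_2=xy\sigma_1$ for an involution $y\in N(e')$.
Crossing in the same way the edges $xye$ and $xyx'e'$, we obtain
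$$\sigma_4=xyx'\sigma_1,\qquad \sigma_1=xyx'y'\sigma_1,$$
with involutions $x'\in N(e)$ and $y'\in N(e')$. The action on squares is
free, so $xyx'y'=1$. This contradicts Proposition~1(ii).\eop

We now return to finite groups. Residual finiteness alone is not enough for
this, since admissibility is a condition on all conjugates.

\begin{proposition}
Let $\Gamma$ be a hyperbolic group acting properly and cocompactly on a
{\rm CAT(0)} cube complex. Let $(H_1,H_2,H_3)$ be an admissible triple of
finite subgroups, and let $E\subset\Gamma$ be finite. Then there is a
homomorphism of $\Gamma$ onto a finite group which is injective on $E$ and on
each $H_i$, and which carries $(H_1,H_2,H_3)$ to an admissible triple.
\end{proposition}

\pf We use three known results.
\begin{description}
\item[(a)] A hyperbolic group acting properly and cocompactly on a CAT(0) cube
complex is virtually the fundamental group of a compact special cube complex
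\cite[Theorem~1.1]{A}.
\item[(b)] Such a group is residually finite, has finite virtual cohomological
dimension, and is good in the sense of Serre, that is, it has the same
cohomology with finite coefficients as its profinite completion \cite{HW},
\cite[Proposition~3.8]{MZ}.
\item[(c)] Let $\Gamma$ be residually finite and good, and suppose that a
subgroup of finite index has a finite classifying space. Then for every prime
$p$ the inclusion of $\Gamma$ in its profinite completion $\widehat\Gamma$
induces a bijection between the conjugacy classes of finite $p$-subgroups.
This is a special case of \cite[Theorem~A]{BZ}.
\end{description}
By (a) and (b), statement (c) applies to our group $\Gamma$.

Fix involutions $x\in H_i$ and $y\in H_j$ with $i\neq j$. Suppose that
$(x\,hyh^{-1})^4=1$ for some $h\in\widehat\Gamma$. Then
$D=\langle x,hyh^{-1}\rangle$ has order dividing 8. By the surjectivity in
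(c), there is $\delta\in\widehat\Gamma$ with $\delta D\delta^{-1}\subset\Gamma$.
Put $x_1=\delta x\delta^{-1}$ and $y_1=\delta hyh^{-1}\delta^{-1}$. By the
injectivity in (c), applied to subgroups of order 2, the elements $x_1$ and
$y_1$ are conjugate to $x$ and $y$ in $\Gamma$. Since $(x_1y_1)^4=1$, this
contradicts admissibility in $\Gamma$.

For a normal subgroup $N$ of finite index in $\Gamma$, let $Z_N$ be the set of
$h\in\Gamma/N$ such that $(x\,hyh^{-1})^4=1$ in $\Gamma/N$. These finite sets
form an inverse system, and we have just shown that its limit is empty. So
some $Z_N$ is empty, and it stays empty when $N$ is made smaller. There are
only finitely many pairs $(x,y)$, so one $N$ serves for all of them. By
residual finiteness we can also make $\Gamma\to\Gamma/N$ injective on $E$ and
on each $H_i$. Every involution in the image of $H_i$ then comes from an
involution of $H_i$, so the image of the triple is admissible.\eop

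\noindent{\bf Proof of Theorem 1.} Let $L$ be a countable locally finite
group. After replacing $L$ by $L\times\mathbb Z/3$, we may write it as the
union of finite subgroups $K_1\subset K_2\subset\cdots$, where
$K_1=\langle c\rangle$ has order 3.

A {\it stage} is a finite group $G$ together with an admissible triple
$(A,B,K_j)$, for some $j$, such that $A^{[3]}=B^{[3]}=1$. One stage
{\it extends} another if each of its four groups contains the corresponding
group of the other, compatibly with the inclusions between the $K_j$. The
initial stage is $G=K_1$ with $A=B=1$. We describe three kinds of extension.

\medskip
{\it 1. Given $g\in G$, there is an extension in which $g\in AB$.} We may
assume that $g\notin AB$, and we form the group (\ref{gamma}) with $n=3$. By
Propositions 2, 3 and 4, Proposition~5 applies to the triple $(A^+,B^+,K_j)$
with $E=G$. The finite quotient which it provides is the required extension.

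\medskip
The two other extensions come from a common construction. Let $C$ be either
$K_j$ or a cyclic subgroup of $G$. Let $S$ be a finite simple group which
contains a copy of $C$ and an element $c'$ of order 3; a large alternating
group will do. Put
$$\Delta=\langle\, G*_CS,\ u\mid ucu^{-1}=c'\,\rangle .$$
This is the fundamental group of a graph of groups with two vertex groups
$G$ and $S$, joined by two edges with groups $C$ and $\langle c\rangle$. It
acts properly and cocompactly on its Bass--Serre tree, so it is hyperbolic.

The white vertices of this tree are those of type $S$. If $C=K_j$, we give
them the label 3. If instead $C$ is cyclic, we give them the label at $v$ of
the unique involution of $C$, or the label $0$ if $C$ has odd order. No
involution fixes an edge of type $\langle c\rangle$, so the hypothesis of
Proposition~3 holds in both cases.

\medskip
{\it 2. Given $g\in G\setminus\{1\}$, there is an extension in which $g$ and
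$c$ have the same normal closure.} Take $C=\langle g\rangle$. The simple group
$S$ contains both $g$ and a conjugate of $c$, so these elements have the same
normal closure in $\Delta$. This remains true in every quotient of $\Delta$,
and in every group containing such a quotient. The triple $(A,B,K_j)$ is
admissible in $\Delta$ by Proposition~3, and we apply Proposition~5 with
$E=G$.

\medskip
{\it 3. There is an extension in which $K_j$ is replaced by $K_{j+1}$.} Take
$C=K_j$, and choose $S$ with $K_j\subset K_{j+1}\subset S$. The triple
$(A,B,K_{j+1})$ is admissible in $\Delta$ by Proposition~3, and we apply
Proposition~5 with $E=G$.

\medskip
We now proceed in rounds. In each round we apply extensions 1 and 2 to each of
the finitely many non-trivial elements present at the beginning of the round,
and then we apply extension 3. Let $G$, $A$ and $B$ be the unions of the
resulting chains.

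The group $G$ is countable and locally finite, and it contains $L$. We have
$A^{[3]}=B^{[3]}=1$ and, by Proposition~1(i), $A\cap B=1$, since these
equalities hold at every stage. Extension 1 gives $G=AB$. By extension 2,
every non-trivial normal subgroup of $G$ contains $c$, and therefore contains
every element of $G$. So $G$ is simple. The last assertion of the theorem
follows on taking for $L$ the group of finitary permutations of a countably
infinite set.\eop

The group $G$ of Theorem~1 is necessarily infinite, and the finite groups in
the chain are not products of their intersections with $A$ and $B$. So the
theorem does not decide whether the exponent of a {\it finite} product is
bounded in terms of the exponents of its factors.

\section{A variant without local finiteness: Metabelian factors of exponent
four}

The hypothesis $n=3$ was needed only to exclude flat planes, and hence to
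obtain finite quotients. If these are not required, we can take $n=2$.

\begin{theorem}
Every group embeds in an exact product $G=AB$ with $A^{[2]}=B^{[2]}=1$. In
particular, a product of two metabelian groups of exponent dividing $4$ need
not be periodic, and it can contain a non-abelian free group.
\end{theorem}

\pf Consider groups $G$ equipped with an admissible triple $(A,B,1)$ such that
$A^{[2]}=B^{[2]}=1$. Any group is of this kind with $A=B=1$, and the conditions
pass to unions of chains. Given $g\in G\setminus AB$, Propositions 2 and 3 with
$n=2$ provide a larger group of this kind in which $g$ is factorized, namely
the group (\ref{gamma}) with the triple $(A^+,B^+,1)$.

Start from the given group $G_0$, with $A_0=B_0=1$. Having constructed $G_k$,
$A_k$ and $B_k$, well-order $G_k$ and factorize its elements one after another,
taking unions at limit ordinals. This gives $G_{k+1}$, $A_{k+1}$ and $B_{k+1}$
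with $G_k\subset A_{k+1}B_{k+1}$. The unions over $k$ satisfy $G=AB$, and
$A\cap B=1$ by Proposition~1(i).\eop

The condition $A^{[2]}=B^{[2]}=1$ cannot be strengthened to
$A^{[1]}=B^{[1]}=1$, since $G$ would then be metabelian by It\^o's theorem. We
do not know whether Theorem~1 holds with $A^{[2]}=B^{[2]}=1$.

\section*{Appendix: Proof of Lemma 1}

The argument adapts the familiar fact that passing to the mod 2 homology cover
of a graph increases its girth.

Let $T$ be the Bass--Serre tree of $F=A*\langle t\rangle$. Its vertex set is
$F/A$, its edge set is $F$, and the edge $w$ joins $wA$ to $wtA$. Put
$\Lambda_k=F^{[k]}\backslash T$, so that $\Lambda(A)=\Lambda_n$. The parity of
the exponent sum of $t$ divides the vertices of $T$ into two classes, and every
edge joins the two classes. From now on let $k\geq1$. Then $F^{[k]}$ preserves
the classes, so $\Lambda_k$ is bipartite. For the same reason, an element of
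$F^{[k]}$ which carries an edge to an adjacent edge fixes their common vertex.
We need two facts.

\medskip
\noindent{\bf (A)} {\it The projection to $\Lambda_k$ of a closed path of
$\Lambda_{k+1}$ passes through each edge an even number of times.}

\medskip
Lift the path to a path in $T$ from a vertex $o$ to $wo$, where
$w\in F^{[k+1]}$. Consider the map which sends $z\in F^{[k]}$ to the class in
$H_1(\Lambda_k;\mathbb Z/2)$ of the projection of a path from $o$ to $zo$. It
is a homomorphism to an elementary abelian 2-group, so it vanishes on $w$.
This proves (A).

\medskip
\noindent{\bf (B)} {\it The projection to $\Lambda_k$ of a circuit of
$\Lambda_{k+1}$ is not of the form $ee^{-1}$. Nor is it of the form
$ee^{-1}ff^{-1}$, where the oriented edges $e$ and $f$ have different terminal
vertices.}

\medskip
Suppose otherwise, and lift the circuit to a path $o_0,o_1,\dots,o_m$ in $T$.
Here $m=2$ or $m=4$, and $o_m=wo_0$ with $w\in F^{[k+1]}$. Some $x\in F^{[k]}$
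carries the first edge of this path to the second, so that $xo_1=o_1$ and
$xo_0=o_2$. If $m=4$, there is likewise $y\in F^{[k]}$ with $yo_3=o_3$ and
$yo_2=o_4$. If $m=2$, put $y=1$. In both cases $w=yxz$, where $z\in F^{[k]}$
fixes $o_0$.

The group $F^{[k]}$ acts on $T$ with trivial edge stabilizers. It is therefore
the free product of a free group and of the stabilizers of one vertex from each
orbit, and we may take $o_1$ as one of these vertices \cite[I.5]{S}. Let $r$ be
the retraction of $F^{[k]}$ onto the stabilizer of $o_1$ which kills the other
free factors. By assumption, neither $o_0$ nor (when $m=4$) $o_3$ lies in the
orbit of $o_1$. Hence $r(y)=r(z)=1$, and $r(w)=x$.

Now $w$ is a product of squares of elements of $F^{[k]}$, so the same is true
of $x=r(w)$. Thus $x\in F^{[k+1]}$, and the first two edges of the circuit
coincide. This contradiction proves (B).

\medskip
By (A), a circuit of length 2 in $\Lambda_{k+1}$ would project to a path
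$ee^{-1}$, which (B) excludes. So the bipartite graphs $\Lambda_2$ and
$\Lambda_3$ have no multiple edges, and hence no circuits of length less
than~4. This is the first assertion of the lemma.

Finally let $n=3$, and let $p_0,p_1,p_2,p_3$ be the projections to $\Lambda_2$
of the successive vertices of a circuit of length 4 in $\Lambda_3$. By (A) they
are not all distinct, so after a cyclic shift we have $p_0=p_2$. Since
$\Lambda_2$ has no multiple edges, the projection of the circuit has the form
$ee^{-1}ff^{-1}$. By (B) we have $p_1=p_3$, and so $e=f$. The four edges of the
circuit therefore lie in one orbit of $(A^+)^{[2]}$. An element of
$(A^+)^{[2]}$ which carries one of them to the next fixes their common vertex
$hA$, so it belongs to
$$hAh^{-1}\cap(A^+)^{[2]}=hA^{[2]}h^{-1}.$$
This is the second assertion.\eop

\end{document}
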